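# The limits of WIMPs as FIMPs: the Inert Doublet Model and arbitrary reheating histories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A low reheating temperature lets a Weakly Interacting Massive Particle (WIMP) freeze in. In the Inert Doublet Model (IDM) this has been studied numerically for instantaneous reheating and for a constant inflaton width. We solve the problem for all reheating histories in which the Universe is not stiffer than the plasma, with any non-negative rate of energy injection. We prove that no such history yields more dark matter than standard freeze-out. We also prove that, at a given maximum temperature, the abundance is largest for an isothermal stage that ends abruptly. Both statements include annihilation backreactions exactly and allow a temperature-dependent cross section. Together they determine which WIMP parameters reheating can make viable. For the IDM at leading order with $T_{\max}=30$ GeV, we reproduce the instantaneous-reheating mass limit of about 760 GeV and show that the limit over all these histories lies between 799 and 804 GeV. We further show that in the high-mass region below 1 TeV, every viable history annihilates at least 24% of the inert particles it produces.

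## 1 Introduction

The abundance of dark matter (DM) is known precisely, but using it to constrain a particle model requires a cosmological history. WIMPs are normally taken to equilibrate with the Standard Model (SM) plasma and then freeze out. Feebly Interacting Massive Particles (FIMPs) stay out of equilibrium and freeze in. If the plasma was always much colder than the DM mass, production is Boltzmann suppressed and even a WIMP can freeze in [1–4].

Bélanger, Bernal, Goudelis, Pukhov and Reggio [5] recently examined this possibility in the IDM [6]. They solved the Boltzmann equations numerically for instantaneous reheating and for a matter-like inflaton of constant width. They found that otherwise overabundant points become viable, and that instantaneous reheating at 30 GeV limits the DM mass to about 760 GeV. They also observed backreactions in their freeze-in benchmarks. Since the reheating dynamics is unknown, it is natural to ask which points can be made viable by *some* history, and which conclusions hold for *every* history.

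Earlier work addresses these questions within particular backgrounds. Drees, Iminniyaz and Kakizaki [7] obtained a lower bound of about $m/23$ on the initial temperature, independently of the cross section but assuming radiation domination throughout; see also Ref. [8]. The suppression of thermal relics by a decaying massive field is known from Refs. [1, 9]. Closest to our work, Cosme, Costa and Lebedev [10] studied models in which the temperature is constant before reheating ends. They found that this stage raises the freeze-in yield about tenfold and the DM mass by about 5%. The constant-temperature stage and the approximate size of its effect are therefore known. To our knowledge, the largest abundance that reheating can produce has not been determined.

In this work we treat the injection rate and the equation of state as arbitrary functions of time, and find the full range of attainable abundances. We first show that standard freeze-out is an upper bound. We then identify the history that maximizes the abundance at fixed $T_{\max}$. For the IDM, this reduces the scan over cosmologies to one Boltzmann equation, whose solution we bound on both sides in closed form. We performed no numerical integration. All numbers come from the displayed formulas or from the cited papers.

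Section 2 contains the two general results. Section 3 introduces the IDM, and Section 4 derives its mass limits and the minimal backreaction. Section 5 concludes. Two appendices give the cross section and the closed-form bounds.

## 2 Dark matter production during arbitrary reheating

### 2.1 Reheating dynamics

The SM plasma has energy density $\rho_R(T)$, pressure $p_R(T)$ and an increasing entropy density $s(T)$. They satisfy $Ts=\rho_R+p_R$, $d\rho_R=T\,ds$ and $0\le p_R\le\rho_R$. In this section the number of degrees of freedom need not be constant.

We collect all other components, however many, into a sector $\phi$ that transfers energy to the plasma at a rate $Q(t)$:

$$
\dot\rho_\phi+3H(\rho_\phi+p_\phi)=-Q,\qquad T(\dot s+3Hs)=Q,\qquad H^2=\frac{\rho}{3M_P^2}. \tag{2.1}
$$

Here $\rho=\rho_\phi+\rho_R$ and $p=p_\phi+p_R$. A *reheating history* is an expanding solution for $t\ge t_I$ with the following properties:

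- $T$ and $\rho_\phi$ are continuous and piecewise smooth, and $T>0$ for $t>t_I$;
- $\rho_\phi\ge0$ and $Q\ge0$;
- at late times $T\to0$, $\rho_\phi/\rho_R\to0$, and $sa^3$ tends to a constant $S_f$.

The temperature may rise and fall any number of times. We write $H_I=H(t_I)$ and $H_R(T)=\sqrt{\rho_R(T)/3}/M_P$.

Let $T_\rho$ be the temperature the plasma would have if it carried all the energy, so that $\rho_R(T_\rho)=\rho$. We call a history *soft* if at all times

$$
p\le p_R(T_\rho). \tag{2.2}
$$

This holds whenever $p_\phi\le0$. For a constant number of degrees of freedom it is equivalent to $p_\phi\le\rho_\phi/3$.

For $-1\le w\le0$, let $\mathcal H_w(T_{\max})$ be the set of soft histories with $p_\phi\ge w\rho_\phi$ and $T\le T_{\max}$ at all times. Thus $\mathcal H_0$ forbids negative pressure, while $\mathcal H_{-1}$ adds only the null energy condition to softness. Every history of Ref. [5] belongs to $\mathcal H_0$.

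Softness implies that faster expansion is always followed by dilution. Since $\dot\rho=-3H(\rho+p)$,

$$
\frac{d}{dt}\left[a^3s(T_\rho)\right]=\frac{3Ha^3}{T_\rho}\left[p_R(T_\rho)-p\right]\ge0. \tag{2.3}
$$

Moreover, $d\ln s/d\ln\rho_R=\rho_R/(\rho_R+p_R)$ lies in $[\frac12,1]$, so

$$
(\rho/\rho_R)^{1/2}\le s(T_\rho)/s(T)\le\rho/\rho_R .
$$

Hence $a^3s(T_\rho)$ increases to $S_f$. The dilution still to come at time $t$ therefore obeys

$$
D(t)\equiv\frac{S_f}{a^3s(T)}\ \ge\ \frac{s(T_\rho)}{s(T)}\ \ge\ \frac{H}{H_R(T)}\ \ge\ 1. \tag{2.4}
$$

### 2.2 Freeze-out as an upper bound

The total number density of dark-sector particles satisfies

$$
\dot n+3Hn=\sigma(T)\left[n_{\rm eq}^2(T)-n^2\right],\qquad n(t_I)=0, \tag{2.5}
$$

where $\sigma\equiv\langle\sigma v\rangle>0$ includes coannihilations [11]. This equation assumes kinetic equilibrium and fast conversions among the dark states. As in Ref. [5], the injected energy thermalizes instantly and $\phi$ does not produce DM directly.

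Define $Y_{\rm eq}=n_{\rm eq}/s$ and the production rate $\gamma=\sigma n_{\rm eq}^2$. We use two conditions on the particle model, over the temperature range in question:

- **(A)** $Y_{\rm eq}(T)$ is non-decreasing and vanishes as $T\to0$.
- **(B)** $\gamma/(Ts)$ is non-decreasing in $T$.

Both are mild. For one nonrelativistic species of mass $m$ and $s\propto T^3$, condition (B) reads $d\ln\sigma/d\ln T\ge1-2m/T$.

We normalize the particle number to the *final* entropy, $Z=na^3/S_f$. Then $Z$ tends to the relic yield $Y_0$, and Eqs. (2.4) and (2.5) give

$$
\dot Z=\sigma s\left(\frac{Y_{\rm eq}^2}{D}-DZ^2\right),\qquad Z\le\frac{n}{s(T_\rho)}. \tag{2.6}
$$

In the standard cosmology the yield instead obeys

$$
\frac{d\mathcal Y}{ds}=\frac{\sigma}{3H_R}\left(\mathcal Y^2-Y_{\rm eq}^2\right). \tag{2.7}
$$

We will repeatedly use the comparison principle for a scalar equation $\dot y=\mathcal F(t,y)$ with $\mathcal F$ locally Lipschitz in $y$. If $\dot u\ge\mathcal F(t,u)$ and $u\ge y$ initially, then $u\ge y$ at all later times. The same holds with the inequalities reversed.

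**Lemma.** *Assume (A). Let $\mathcal Y(T)$ solve Eq. (2.7) for $T\le T_1$, with $\mathcal Y(T_1)\ge Y_{\rm eq}(T_1)$. If a soft history has $Z\le\mathcal Y(T_1)$ whenever $T=T_1$, then $Y_0\le\mathcal Y(0)$.*

*Proof.* Because $Y_{\rm eq}$ does not increase as the plasma cools, comparison gives $\mathcal Y\ge Y_{\rm eq}$ for all $T\le T_1$.

Let $t_1$ be the last time at which $T=T_1$, or $t_1=t_I$ if there is none. For $t>t_1$ we have $T<T_1$, and we set $u(t)=\mathcal Y(T(t))$. Since $Q\ge0$, we have $\dot s\ge-3Hs$. Together with Eq. (2.4) this gives

$$
\dot u=\frac{\sigma\dot s}{3H_R}\left(u^2-Y_{\rm eq}^2\right)\ \ge\ -\sigma sD\left(u^2-Y_{\rm eq}^2\right)\ \ge\ \sigma s\left(\frac{Y_{\rm eq}^2}{D}-Du^2\right). \tag{2.8}
$$

As $u\ge Z$ at $t_1$, comparison with Eq. (2.6) gives $u\ge Z$ afterwards. Letting $t\to\infty$ proves the claim. ∎

The lemma also holds if $\mathcal Y$ is computed with a smaller cross section and a larger equilibrium yield obeying (A), provided it starts at or above that larger yield. Both replacements preserve the lower bound on $\dot u$ in Eq. (2.8).

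**Result 1.** *Assume (A). For any $\sigma(T)$ and any soft history, $Y_0\le Y_{\rm fo}$, where $Y_{\rm fo}$ is the relic yield of standard freeze-out.*

*Proof.* Let $T_{\max}$ be the highest temperature reached. By Eq. (2.6), $\dot Z<0$ whenever $Z>Y_{\rm eq}(T_{\max})$. Hence $Z\le Y_{\rm eq}(T_{\max})$ at all times. The standard solution starts in equilibrium at a temperature above $T_{\max}$, and so lies at or above $Y_{\rm eq}$ at $T_{\max}$. Apply the lemma to this solution with $T_1=T_{\max}$. ∎

The softness condition cannot be dropped. A stable fluid that is stiffer than radiation has $D=1$ and $H>H_R$, and is known to enhance the relic abundance [12].

### 2.3 The most productive history

For given $H_I$, $w$ and $T_{\max}$, define the *isothermal history* by

$$
p_\phi=w\rho_\phi,\qquad T=\hat T(\rho)\equiv\min(T_{\max},T_\rho). \tag{2.9}
$$

The source holds the plasma at $T_{\max}$ by supplying $Q=3HTs$. It is exhausted after a finite time, and ordinary radiation domination follows. If $H_I\le H_R(T_{\max})$ there is no plateau, and the history is instantaneous reheating. In either case it belongs to $\mathcal H_w(T_{\max})$. Hats will denote its quantities.

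**Result 2.** *Assume (A) and (B) for $T\le T_{\max}$. Among all histories in $\mathcal H_w(T_{\max})$ with a given $H_I$, the isothermal history has the largest relic yield.*

*Proof.* We compare histories at equal total energy density, where their Hubble rates agree, and then use the lemma for the late evolution. Write

$$
C(T,n)=\gamma(T)\left[1-\frac{n^2}{n_{\rm eq}^2(T)}\right],\qquad G=C-3Hn,\qquad W=\rho+p,
$$

so that $\dot n=G$ and $\dot\rho=-3HW$.

*Step 1: the isothermal solution.* On the plateau,

$$
\frac{d\hat G}{dt}=-(2\sigma\hat n+3H)\,\hat G-3\dot H\,\hat n .
$$

Initially $\hat G=\gamma>0$, and $\dot H<0$ throughout. Hence $\hat G>0$ on the whole plateau, which also implies $\hat n<n_{\rm eq}$ there.

After the plateau, $\hat Y=\hat n/s$ increases while it is below $Y_{\rm eq}$. By (A) it first meets $Y_{\rm eq}$ at some temperature $T_c>0$. Set $\rho_c=\rho_R(T_c)$. For $\rho\ge\rho_c$ the ratio $\hat n/s(T_\rho)$ increases with time, so

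$$
\hat C\ge0,\qquad \frac{\hat n(\rho)}{s(T_\rho)}\le\hat Y(T_c)=Y_{\rm eq}(T_c)\qquad(\rho\ge\rho_c). \tag{2.10}
$$

*Step 2: comparison for $\rho\ge\rho_c$.* Take any history in the class with the same $H_I$, and set $u(t)=\hat n(\rho(t))$. Then

$$
\dot u=\omega\,\hat G,\qquad \omega\equiv W/\hat W,
$$

with hatted quantities evaluated at $\rho(t)$. The actual temperature satisfies $T\le\hat T$, so $\theta\equiv Ts(T)/[\hat Ts(\hat T)]\le1$.

By (A), $n_{\rm eq}$ increases with $T$. Using this, (B) and $\hat C\ge0$, we find

$$
C(T,u)\le\frac{\gamma(T)}{\gamma(\hat T)}\,\hat C\le\theta\,\hat C. \tag{2.11}
$$

The condition $p_\phi\ge w\rho_\phi$ gives

$$
W\ge(1+w)\left[\rho-\rho_R(T)\right]+Ts(T)\ge(1+w)\left[\rho-\rho_R(\hat T)\right]+\theta\,\hat Ts(\hat T)\ge\theta\,\hat W. \tag{2.12}
$$

Thus $\theta\le\min(1,\omega)$. There are two cases.

- If $\omega\le1$, then $G(T,u)\le\omega\hat C-3Hu\le\omega(\hat C-3Hu)=\omega\hat G$.
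- If $\omega>1$, then $\rho$ must lie on the plateau, because below it softness gives $W\le\rho+p_R(T_\rho)=\hat W$. By Step 1 we then have $\hat G>0$, and so $G(T,u)\le\hat G\le\omega\hat G$.

In both cases $\dot u\ge G(T,u)$. Since $u=n=0$ initially, $n\le\hat n(\rho)$ as long as $\rho\ge\rho_c$.

*Step 3: late times.* Whenever $T=T_c$ we have $\rho\ge\rho_c$. Step 2 and Eqs. (2.6) and (2.10) then give $Z\le\hat Y(T_c)$. Below $T_c$, the function $\hat Y$ solves Eq. (2.7). The lemma with $T_1=T_c$ gives $Y_0\le\hat Y_0$. ∎

The yield $\hat Y_0$ is continuous in $H_I$ and vanishes as $H_I\to0$. It is non-decreasing, because an earlier start only adds a positive initial density to the same later evolution. Call its limit at large $H_I$ $Y_{\rm iso}(w,T_{\max})$. We conclude that **every yield in $(0,Y_{\rm iso})$ is realized in $\mathcal H_w(T_{\max})$, and no yield above $Y_{\rm iso}$ is**.

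Approximately isothermal stages arise in explicit models [10, 13]. The abrupt end in Eq. (2.9) is an idealization, so a particular microscopic model may fall short of the bound.

## 3 The Inert Doublet Model

The IDM adds a $\mathbb Z_2$-odd scalar doublet $\Phi$, with components $H^0$, $A^0$ and $H^\pm$. Besides its gauge interactions, it couples to the SM Higgs doublet through

$$
V\supset\lambda_3|H|^2|\Phi|^2+\lambda_4|H^\dagger\Phi|^2+\frac{\lambda_5}{2}\left[(H^\dagger\Phi)^2+{\rm H.c.}\right]. \tag{3.1}
$$

We adopt the parameter space of Ref. [5]. The DM mass is $m\equiv m_{H^0}\gtrsim500$ GeV, the partners have $m_{A^0}=m_{H^\pm}=m+\Delta m$, and the Higgs-portal coupling is $\lambda_L$. With $v=246$ GeV,

$$
\lambda_4=\lambda_5=-\frac{\Delta m\,(2m+\Delta m)}{v^2},\qquad \lambda_3=2\lambda_L-2\lambda_5. \tag{3.2}
$$

### 3.1 The IDM as a heavy WIMP

For explicit formulas we work at tree level and at leading order in $T/m$, $\Delta m/m$ and $m_{\rm SM}^2/m^2$. We keep the full dependence on $\Delta m/T$ and take a constant $g_{\rm eff}=h_{\rm eff}$.

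With $b=e^{-\Delta m/T}$ and $\delta=(1-b)/(1+3b)$, the equilibrium density and the cross section (Appendix A) are

$$
n_{\rm eq}=(1+3b)\left(\frac{mT}{2\pi}\right)^{3/2}e^{-m/T},\qquad \sigma=\frac{c_0+c_2\,\delta^2}{512\pi m^2}, \tag{3.3}
$$

where

$$
\begin{aligned}
c_0&=c_g+2(2\lambda_3+\lambda_5)^2+18\lambda_5^2,\qquad c_g=3g^4+6g^2g'^2+g'^4,\\
c_2&=9g^4+2g^2g'^2+3g'^4+6(2\lambda_3+\lambda_5)^2+6\lambda_5^2 .
\end{aligned} \tag{3.4}
$$

The underlying threshold cross sections are known [14, 15]. The form (3.3) displays two properties that hold for every $\lambda_L$ and $\Delta m$:

1. $\sigma$ does not decrease as the plasma cools, and $\sigma\ge\sigma_g\equiv c_g/(512\pi m^2)$.
2. $\gamma$ equals $T^3e^{-2m/T}$ times a polynomial in $b$ with non-negative coefficients.

In particular, (A) and (B) hold throughout the nonrelativistic regime.

### 3.2 Constraints and inputs

The experimental constraints on this region are collected in Ref. [5]. Our upper bounds do not use them. To show that a bound is reached, we only need the *gauge limit*, $\lambda_L=0$ and $\Delta m/T_{\max}\to0$. Splittings of order 100 MeV are close to this limit, forbid inelastic $Z$-mediated scattering, and pass the constraints of Ref. [5] for $m\gtrsim530$ GeV.

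We take $g^2=0.42$ and $g'^2=0.13$, so that $c_g=0.874$, and $M_P=2.435\times10^{18}$ GeV. The observed $\Omega h^2=0.12$ [16] corresponds to

$$
mY_0=4.36\times10^{-10}\ {\rm GeV}. \tag{3.5}
$$

## 4 The IDM relic density for arbitrary reheating histories

Section 2 fixes the viable parameter space without the approximations of Section 3.1.

By Result 1, a point that is underabundant in the standard cosmology remains so in every soft history. Conversely, the instantaneous-reheating yield grows continuously with the reheating temperature, from zero to $Y_{\rm fo}$ once equilibrium is established. Every overabundant point can therefore be made viable. **The union of the viable regions over all soft histories is the standard viable region together with the entire overabundant region.**

If the temperature is limited to $T_{\max}$, Result 2 shows that the boundary of this union is the contour on which $Y_{\rm iso}$ satisfies Eq. (3.5). We now locate that contour. Define

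$$
x=\frac{m}{T_{\max}},\qquad Y_*=Y_{\rm eq}(T_{\max}),\qquad q=\left.\frac{\sigma n_{\rm eq}}{H_R}\right|_{T_{\max}},\qquad \epsilon(x)=\frac1{2x}+\frac1{4x^2},\qquad k=\kappa+\epsilon. \tag{4.1}
$$

The constant $\kappa$ measures production on the plateau and vanishes for instantaneous reheating. For the isothermal histories with $H_I\to\infty$ and $w=0$ or $-1$, it is

$$
\kappa_0=\frac{2\pi}{3\sqrt3}-1=0.2092,\qquad \kappa_{-1}=\frac{e^{3/4}}{2}\sqrt{\frac\pi3}\,{\rm erfc}\!\left(\frac{\sqrt3}{2}\right)=0.2390. \tag{4.2}
$$

Appendix B shows that these histories satisfy

$$
\frac{kq}{1+(1+\ell)\,kq^2}\ \le\ \frac{Y_0}{Y_*}\ \le\ \frac{kq}{1+kq^2}\left[1+\frac{1}{2kx^2}+\frac{q^2}{4x^3}\right]. \tag{4.3}
$$

The upper bound holds for all $\Delta m$. The lower bound holds for $\Delta m/T_{\max}\to0$, with $\ell=0$ for instantaneous reheating and $\ell=0.1215$ for $w=0$.

Appendix B also bounds the maximum of $Y_0/Y_*$ over $q$. For $x\ge8$ it lies between

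$$
F_-=\frac12\sqrt{\frac{k}{1+\ell}}\qquad\text{and}\qquad F_+=\frac{\sqrt k}{2}\left[1+\frac{1}{2kx^2}+\frac1{4x}\right]. \tag{4.4}
$$

Furthermore $Y_*\le0.579\,g_{\rm eff}^{-1}\,x^{3/2}e^{-x}$, with equality at $\Delta m=0$. Equation (3.5) therefore requires

$$
x-\frac52\ln x\ \le\ 19.931+\ln\left(\frac{88}{g_{\rm eff}}\,\frac{T_{\max}}{30\ {\rm GeV}}\right)+\ln F_+ \tag{4.5}
$$

for every $\lambda_L$ and $\Delta m$. Replacing $F_+$ by $F_-$ gives a mass that is attained, provided the couplings allow $q\simeq[(1+\ell)k]^{-1/2}$.

### 4.1 The relic density assuming instantaneous reheating

This case tests our approximations against the micrOMEGAs results of Ref. [5]. We use $g_{\rm eff}=88$. For the benchmark $m=800$ GeV, $\Delta m=4$ GeV, $\lambda_L=0$, we evaluate the central expression $Y_0=Y_*\,kq/(1+kq^2)$.

| Quantity | Closed form | Ref. [5] |
|---|---|---|
| Benchmark $\Omega h^2$ for $T_{\rm rh}=30$ GeV | 0.020 | 0.02 |
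| Benchmark $\Omega h^2$ for $T_{\rm rh}=25$ GeV | $5.9\times10^{-7}$ | $6.4\times10^{-7}$ |
| Largest mass for $T_{\rm rh}=30$ GeV | 761–763 GeV | about 760 GeV |

No parameter was fitted. The abundances agree to better than 10%.

### 4.2 Beyond the instantaneous reheating approximation

By Result 2, Eq. (4.5) with $\kappa=\kappa_w$ holds for *every* history in $\mathcal H_w(T_{\max})$. For $T_{\max}=30$ GeV and $g_{\rm eff}=88$ we obtain:

| Histories | $F_-$ | $F_+$ | Largest viable mass |
|---|---|---|---|
| Instantaneous | 0.0709 | 0.0742 | 761–763 GeV |
| All of $\mathcal H_0$ | 0.226 | 0.242 | 799–802 GeV |
| All of $\mathcal H_{-1}$ | 0.226 | 0.257 | 799–804 GeV |

The lower entries in the last row use $\mathcal H_0\subset\mathcal H_{-1}$.

The gauge limit reaches the lower end of these ranges. At $m=799$ GeV it has $Y_*=2.45\times10^{-12}$, $q=1.89$ and $k=0.2283$. The lower bound in Eq. (4.3) then gives $\Omega h^2\ge0.121$ for the $w=0$ isothermal history, and a suitable finite $H_I$ gives exactly 0.12.

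The ranges are strict within the approximations of Section 3.1, and do not include the error of those approximations. This error enters logarithmically: a 20% change in the maximal yield moves the mass limit by 6 GeV.

The finite-duration benchmarks of Ref. [5] provide a further check. Benchmarks C and D have $(m,T_{\max})=(985,40)$ and $(800,31)$ GeV. For $\mathcal H_{-1}$, Eq. (4.5) gives limits of 1085 and 832 GeV, which both respect. Benchmark D exceeds the instantaneous limit at 31 GeV, which is 790 GeV. A general bound therefore cannot be obtained by replacing $T_{\rm rh}$ with $T_{\max}$ in the instantaneous result.

**Heavy doublets.** Dropping annihilations gives $Y_0\le kqY_*$, which becomes an equality for $kq^2\ll1$. In the gauge limit this is the case on the viable contour above a few TeV. For $\Delta m\ll T_{\max}$ the overall mass scale cancels from Eq. (3.5), leaving

$$
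2x-\ln(kx^2)\ \le\ 48.55+\ln\frac{c_0}{c_g}-\frac32\ln\frac{g_{\rm eff}}{106.75}. \tag{4.6}
$$

For $c_0=c_g$ and $g_{\rm eff}=106.75$, the largest value of $m/T_{\max}$ is 25.56 for instantaneous reheating, 26.83 in $\mathcal H_0$, and 26.89 in $\mathcal H_{-1}$. Running couplings and Sommerfeld corrections [15] modify the effective $c_0$. A factor of two in $c_0$ shifts $x$ by about 0.36.

**Stiff histories.** A slightly weaker bound holds for any equation of state. Normalize $a$ so that $S_f=s(T_{\max})$. The condition $Q\ge0$ then gives $T\le T_{\max}\min(1,1/a)$. Since $H\ge H_R(T)$ and $\gamma/H_R$ increases with $T$,

$$
Y_0\le\int\frac{\gamma\,a^2\,da}{S_f\,H}\le qY_*\left[\int_0^1a^2\,da+\int_1^\infty a\,e^{-2x(a-1)}\,da\right]=\left(\frac13+\epsilon\right)qY_*. \tag{4.7}
$$

Equation (4.6) thus holds with $\kappa=1/3$ for all reheating histories, including kination. With the same inputs it gives $m/T_{\max}<27.1$, about 1% above the value attained in $\mathcal H_0$.

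### 4.3 The minimal annihilation backreaction

Backreactions have been observed in particular freeze-in histories [3, 5, 17]. We now show that no soft history avoids them in the mass range of Ref. [5]. Define the total produced yield and the fraction of it that later annihilates,

$$
P=\frac1{S_f}\int\gamma\,a^3\,dt,\qquad f_{\rm ann}=1-\frac{Y_0}{P}.
$$

Let $T_1=m/x_1$ be the temperature at which the $\Delta m=0$ equilibrium yield equals the observed $Y_0$. Set $\epsilon_1=\epsilon(x_1)$ and

$$
\Lambda_1=\frac{\sigma_g\,s(T_1)}{H_R(T_1)},\qquad r=\Lambda_1Y_0=\frac{7.64\times10^5\,\sqrt{g_{\rm eff}}\ {\rm GeV}^2}{x_1\,m^2}\simeq\left(\frac{0.50\ {\rm TeV}}{m}\right)^2. \tag{4.8}
$$

In the high-mass region $\epsilon_1r\ll1$.

**Result 3.** *Within the approximations of Section 3.1, for every $\lambda_L$ and $\Delta m$, any soft history that gives the observed abundance has*

$$
f_{\rm ann}\ \ge\ r-\frac{\epsilon_1r}{1-\epsilon_1r}. \tag{4.9}
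$$

*Proof.* We have $Z\le P$ at all times, and $P\ge Y_0$. We may therefore apply the lemma with $\mathcal Y(T_1)=P$, using the smaller cross section $\sigma_g$ and the larger, $\Delta m=0$, equilibrium yield. In the variable $y=T_1/T$, Eq. (2.7) becomes

$$
\frac{d\mathcal Y}{dy}=\Lambda_1Y_0^2\,y\,e^{-2x_1(y-1)}-\frac{\Lambda_1}{y^2}\,\mathcal Y^2 .
$$

By comparison, $\mathcal Y$ is at most the solution without the source term plus the integral of the source. Hence

$$
Y_0\le\mathcal Y(T=0)\le\frac{1}{1/P+\Lambda_1}+\epsilon_1\Lambda_1Y_0^2 .
$$

This rearranges to $Y_0/P+r\le1/(1-\epsilon_1r)$, which is Eq. (4.9). ∎

For $g_{\rm eff}=88$ and $m=760$ GeV we have $x_1=28.17$, and $f_{\rm ann}>0.43$. At 1 TeV we have $x_1=28.46$, and $f_{\rm ann}>0.24$. A backreaction below 10% requires $m>1.5$ TeV.

The bound is nearly attained. For instantaneous reheating in the gauge limit, the lower bound in Eq. (4.3) implies $f_{\rm ann}\le qY_0/Y_*=r\,x_1/x$, which is 0.28 at 1 TeV. As a check, the right side of Eq. (4.9) reaches unity near 500 GeV, the known lower edge of the high-mass region.

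## 5 Conclusions

We have determined the range of relic abundances that thermal pair production can give over all soft reheating histories. Standard freeze-out is an upper bound. Under a temperature ceiling, the isothermal history is optimal, and every smaller abundance can be realized. These statements are exact for the Boltzmann equation (2.5) and apply to any model satisfying conditions (A) and (B).

For the IDM, soft reheating can rescue every overabundant point and no underabundant one. At $T_{\max}=30$ GeV, the instantaneous limit of about 760 GeV is replaced by a limit of 799–804 GeV that covers all of $\mathcal H_{-1}$. A heavy doublet with only gauge interactions needs $T_{\max}\gtrsim m/27$ for any equation of state. In soft histories, the inert doublet can freeze in with less than 10% backreaction only above 1.5 TeV.

The IDM numbers are leading-order results, and can be refined by solving the Boltzmann equation on the single background (2.9). The bounds do not cover a pre-existing DM population, direct inflaton decays into DM, or production before the injected energy thermalizes. For stiff histories we have given only the bound (4.7), which we do not claim is optimal.

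## Appendix A: The effective cross section

Write $\Phi$ in terms of four real fields $\varphi_i$, two neutral and two charged, and the Higgs doublet in terms of four real fields $h_k$. At threshold and at leading order only contact diagrams contribute. Annihilation through an $s$-channel gauge boson is $p$-wave, and the trilinear couplings to transverse gauge bosons vanish. Summing over ordered final states,

$$
\sigma_{ij}v=\frac{1}{64\pi m^2}\sum|\mathcal M|^2 .
$$

For gauge bosons, $\mathcal M=\{t^a,t^b\}_{ij}\,\varepsilon\cdot\varepsilon'$, where $t^a=(g\vec\tau/2,\,g'/2)$ and the anticommutator is written as a real $4\times4$ matrix. The polarization sum gives a factor 2. For Higgs and Goldstone bosons, with $\lambda_4=\lambda_5$,

$$
|\mathcal M|=\left|\lambda_3\delta_{ij}\delta_{kl}+\lambda_5(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\right| .
$$

It follows that

$$
128\pi m^2\,\sigma_{ij}v=
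\begin{cases}
3g^4+2g^2g'^2+g'^4+2(2\lambda_3+\lambda_5)^2+6\lambda_5^2, & i=j,\\
2g^2g'^2+4\lambda_5^2, & \text{one neutral, one charged},\\
4\lambda_5^2, & \text{otherwise}.
\end{cases} \tag{A.1}
$$

The equilibrium weights are $\xi_i=(1,b,b,b)/(1+3b)$. They satisfy $\sum_i\xi_i^2=(1+3\delta^2)/4$, and the ordered neutral–charged pairs have total weight $(1-\delta^2)/2$. Substituting into $\sigma=\sum_{ij}\xi_i\xi_j\,\sigma_{ij}v$ gives Eqs. (3.3) and (3.4). Property 2 of Section 3.1 follows from $\gamma=\sum_{ij}\sigma_{ij}v\,n_i^{\rm eq}n_j^{\rm eq}$.

## Appendix B: The DM yield in the isothermal history

**Background.** Set $a=1$ at the end of the plateau, and let $E=H/H_R(T_{\max})$. Integrating $d\rho/d\ln a=-3\hat W$ gives, for $a\le1$,

$$
E^2=1+\frac{4}{3(1+w)}\left(a^{-3(1+w)}-1\right), \tag{B.1}
$$

which becomes $1-4\ln a$ at $w=-1$. For $\Delta m=0$, the variable $z=Z/Y_*$ obeys

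$$
z'=\beta-\alpha z^2,\qquad
(\alpha,\beta)=
\begin{cases}
\left(\dfrac{q}{a^4E},\ \dfrac{q\,a^2}{E}\right), & a<1,\\[2mm]
\left(\dfrac{q}{a^2},\ q\,a\,e^{-2x(a-1)}\right), & a>1,
\end{cases} \tag{B.2}
$$

where a prime denotes $d/da$ and $z(a_I)=0$. Instantaneous reheating has $a_I=1$, while $H_I\to\infty$ corresponds to $a_I\to0$.

For $\Delta m>0$, at fixed $q$ and $x$, the coefficients for $a<1$ are unchanged. For $a>1$, the two properties in Section 3.1 make $\alpha$ larger and $\beta$ smaller. By comparison, all upper bounds on $z$ remain valid.

Define

$$
K(a)=\int_0^a\frac{\tilde a^2\,d\tilde a}{E},\qquad \kappa=K(1),\qquad \ell=\frac1{\kappa^2}\int_0^1\frac{K^2\,da}{a^4E}.
$$

Then $\int\beta\,da=kq$. For $w=-1$, using $E$ as the integration variable gives $\kappa=\frac12e^{3/4}\int_1^\infty e^{-3E^2/4}\,dE$, which is $\kappa_{-1}$.

For $w=0$, substitute $a^3=4\sin^2\psi$ with $0<\psi\le\pi/6$. Then

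$$
E=\frac{\cot\psi}{\sqrt3},\qquad K=\frac4{\sqrt3}\,(\psi-\sin\psi\cos\psi),\qquad \frac{da}{a^4E}=\frac{d\psi}{2\sqrt3\,\sin^2\psi}.
$$

This gives $\kappa_0$ in Eq. (4.2), and

$$
\kappa_0^2\,\ell=\frac{8}{3\sqrt3}\left[\frac{\psi+\sin\psi\cos\psi}{2}-\psi^2\cot\psi\right]_0^{\pi/6}=\frac13+\frac{2\pi}{9\sqrt3}-\frac{2\pi^2}{27}, \tag{B.3}
$$

so that $\ell=0.1215$.

**Lower bound.** We use the resummed ansatz of Ref. [2], which was shown there to underestimate the solution in radiation domination. Let

$$
J(a)=\int_{a_I}^a\beta\,d\tilde a,\qquad L(a)=\int_{a_I}^a\alpha J^2\,d\tilde a,\qquad z_-=\frac{J^2}{J+L}.
$$

Differentiating,

$$
z_-'=\beta\left[1-\frac{L^2}{(J+L)^2}\right]-\alpha z_-^2\le\beta-\alpha z_-^2,
$$

so $z\ge z_-$. We have $J(\infty)=kq$. Splitting the integral for $L$ at $a=1$ gives

$$
L(\infty)\le q^3\kappa^2\ell+q\,(kq)^2\le(1+\ell)\,q\,(kq)^2 .
$$

This proves the left inequality in Eq. (4.3). Its maximum over $q$ is $F_-$, reached at $q^{-2}=(1+\ell)k$.

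**Upper bound.** For any continuous, piecewise smooth $f(a)$ with $f(\infty)=1$, completing the square gives

$$
(f^2z)'=\beta f^2-\alpha f^2z^2+2ff'z\le\beta f^2+\frac{f'^2}{\alpha}.
$$

Therefore

$$
z(\infty)\le\int\left(\beta f^2+\frac{f'^2}{\alpha}\right)da. \tag{B.4}
$$

Choose $f=f_1$ for $a\le1$ and $f=f_1+(1-f_1)(1-1/a)$ for $a\ge1$. Using $(a-1)^2/a\le(a-1)^2$, we obtain

$$
z(\infty)\le kq\,f_1^2+\frac{(1-f_1)^2}{q}+\frac{q\,f_1(1-f_1)}{2x^2}+\frac{q\,(1-f_1)^2}{4x^3}.
$$

Take $f_1=1/(1+kq^2)$. The first two terms sum to $kq/(1+kq^2)$. Relative to this sum, the last two terms are $(1-f_1)/(2kx^2)$ and $(1-f_1)\,q^2/(4x^3)$. This proves the right inequality in Eq. (4.3).

Since $kq/(1+kq^2)\le\sqrt k/2$, it also gives $z(\infty)\le F_+$ for $q\le x$.

For $q>x$, choose instead $f=\max(0,\,1-a_1/a)$ with $a_1=1+x^{-1}\ln(q/x)$. Equation (B.4) gives

$$
z(\infty)\le\frac{a_1}{q}+\frac{q\,e^{-2x(a_1-1)}}{4x^3}=\frac1q\left[1+\frac{\ln(q/x)}{x}+\frac1{4x}\right]\le\frac1x\left(1+\frac1{4x}\right).
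$$

The last step holds because the middle expression decreases with $q$. For $x\ge8$ we have $\sqrt k/2\ge(8x)^{-1/2}\ge1/x$, so again $z(\infty)\le F_+$. This establishes Eq. (4.4).

## References

[1] G. F. Giudice, E. W. Kolb and A. Riotto, *Largest temperature of the radiation era and its cosmological implications*, hep-ph/0005123.

[2] M. Drees, H. Iminniyaz and M. Kakizaki, *Abundance of cosmological relics in low-temperature scenarios*, hep-ph/0603165.

[3] C. Cosme, F. Costa and O. Lebedev, *Freeze-in at stronger coupling*, arXiv:2306.13061.

[4] N. Bernal, S. Mukherjee and J. Unwin, *Minimal freeze-in dark matter*, arXiv:2602.10112; *Next-to-minimal freeze-in dark matter*, arXiv:2604.00210.

[5] G. Bélanger, N. Bernal, A. Goudelis, A. Pukhov and T. Reggio, *WIMPs as FIMPs: the Inert Doublet Model and low-temperature reheating*, arXiv:2611.28217.

[6] N. G. Deshpande and E. Ma, Phys. Rev. D 18 (1978) 2574; R. Barbieri, L. J. Hall and V. S. Rychkov, hep-ph/0603188.

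[7] M. Drees, H. Iminniyaz and M. Kakizaki, *Constraints on the very early universe from thermal WIMP dark matter*, arXiv:0704.1590.

[8] D. Choudhury, V. K. Jha and R. Sahu, *A relook at a low reheating temperature: freeze-in versus freeze-out*, arXiv:2609.26348.

[9] G. B. Gelmini and P. Gondolo, *Neutralino with the right cold dark matter abundance in (almost) any supersymmetric model*, hep-ph/0602230.

[10] C. Cosme, F. Costa and O. Lebedev, *Temperature evolution in the Early Universe and freeze-in at stronger coupling*, arXiv:2402.04743.

[11] K. Griest and D. Seckel, *Three exceptions in the calculation of relic abundances*, Phys. Rev. D 43 (1991) 3191.

[12] P. Salati, *Quintessence and the relic density of neutralinos*, astro-ph/0207396.

[13] R. T. Co, E. Gonzalez and K. Harigaya, *Increasing temperature toward the completion of reheating*, arXiv:2007.04328.

[14] T. Hambye, F.-S. Ling, L. Lopez Honorez and J. Rocher, *Scalar multiplet dark matter*, arXiv:0903.4010.

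[15] S. Biondini and M. Laine, *Re-derived overclosure bound for the inert doublet model*, arXiv:1706.01894.

[16] Planck Collaboration, *Planck 2018 results. VI. Cosmological parameters*, arXiv:1807.06209.

[17] A. Goudelis, A. Lessa, L. M. D. Ramos and T. Reggio, *Freeze-in at all couplings*, arXiv:2606.19564.
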